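\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\W}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EG}{\mathrm{E}\Gamma}
\newcommand{\dint}{{\displaystyle \int \!\!\!\!\!\!-}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
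\title{Characters of Asymptotic Cycles and Equivariant Characteristic Classes of Non-smooth Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the explicit formula for the character of a generalized cycle to cycles which are only asymptotically multiplicative. For a Lipschitz action on an $n$-manifold and an equivariant bundle of class $C^0\cap W^{n/p,p}$, this represents the equivariant Chern character by an explicit cyclic cocycle of degree $2\lceil p\rceil-n-2$. We show that this degree is the least possible, for every $n$ and every $p>n$.
\end{abstract}

\section{Introduction}

Connes \cite{cn85} attached to every cycle over an algebra a cyclic cocycle, its character. For generalized cycles, in which curvature is allowed, Gorokhovsky \cite{go99} expressed the character by a finite formula of JLO type \cite{jlo}. Let a discrete group $\G$ act smoothly on an oriented $n$-manifold $V$, preserving the orientation, and on a vector bundle $E$ over $V$. The formula then gives an $n$-cocycle $\chi$ on $C_c^\infty(V)\rtimes\G$, and \cite[Theorem 3.1]{go99} states that
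\begin{equation}\label{intro}
[\chi]=\Phi(\Ch_\G(E)).
\end{equation}
Here $\Ch_\G(E)$ is the equivariant Chern character \cite{bott}, and $\Phi$ is Connes' map from equivariant cohomology to periodic cyclic cohomology \cite{cn94}.

This construction differentiates the action on $E$. Its later developments known to us, for secondary classes \cite{go02} and for twisted algebras \cite{ms,an}, also use smooth data. Natural equivariant bundles are often less regular. The tangent bundle of a $C^{1+\alpha}$ action and the stable bundle of an Anosov diffeomorphism are in general only H\"older continuous.

In this paper we find what becomes of the formula and of \eqref{intro} for such bundles. We let $\G$ act on $V$ by locally bi-Lipschitz homeomorphisms, and on $E$ by continuous maps of Sobolev class $W^{n/p,p}$, where $n<p<\infty$. This includes all H\"older classes. We write an explicit cocycle $\chi$ of degree
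\[
N=2\lceil p\rceil-n-2,
\]
and prove that it satisfies \eqref{intro}. For a bundle of class $C^\alpha$ one can take $N=2\lfloor n/\alpha\rfloor-n$. If $p\le n+1$, then $N=n$, and the formula of \cite{go99} itself converges after smoothing.

The growth of $N$ is unavoidable. For every $n$ and $p$ we construct an example in which no cocycle of degree less than $N$ represents $\Phi(\Ch_\G(E))$. For some values of $p$, including all $p\le n+2$, the action on $V$ in the example can be made smooth. For the other values we do not determine the least degree within the smaller class of smooth actions.

The new difficulty is that smoothing destroys the multiplicativity of the map from the algebra into the cycle. We deal with it by including the multiplicative defect in the curvature, an idea from Quillen's theory of algebra cochains \cite{qu}. The resulting infinite cocycle is shortened by transgression, as Connes and Moscovici did for the JLO cocycle \cite{cm}. Without a group action, integrals of products of differentials of non-smooth functions are studied in \cite{zu,bng}, and cyclic cocycles on H\"older algebras in \cite{gn}. The prototype of a characteristic class extended to H\"older data is the Godbillon--Vey class of Hurder and Katok \cite{hk}. Our examples use Mather's infinite repetition trick \cite{ma}, with a rescaling in the spirit of Tsuboi \cite{ts}.

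Section \ref{cycles} defines asymptotic cycles and their characters. Section \ref{equiv} constructs $\chi$ and proves \eqref{intro}; this is Theorem \ref{phi}. Section \ref{optimal} proves that the degree is optimal; this is Theorem \ref{sharp}.

\section{Characters of asymptotic cycles}\label{cycles}

We first write the character formula for an arbitrary linear map in place of a homomorphism. We then extract a cocycle of finite degree from a family of such maps.

Let $\ca$ be a complex algebra, and $\widetilde\ca$ the algebra with a unit adjoined. Put $C_0(\ca)=\ca$ and $C_k(\ca)=\widetilde\ca\otimes\ca^{\otimes k}$ for $k>0$. On these spaces we have the Hochschild boundary $b$ and the operator
\[
B(a_0,\dots,a_k)=\sum_{i=0}^k(-1)^{ik}(1,a_i,\dots,a_k,a_0,\dots,a_{i-1}),
\]
which is zero if $a_0=1$. We write $D=b+B$, and use the same letters for the transposed operators. A cochain of degree $N$ in the $(b,B)$-bicomplex has components in degrees $N,N-2,\dots$. These cochains define $HC^*(\ca)$, and $HP^*(\ca)$ is the direct limit under $N\mapsto N+2$.

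Consider the following data:
\begin{enumerate}
\item A unital graded algebra $\W=\bigoplus_{i\ge0}\W^i$, a graded derivation $\na$ of degree 1, and $\te\in\W^2$, with $\na^2=[\te,\cdot\,]$ and $\na\te=0$.
\item A graded ideal $\W_c$ preserved by $\na$, and a \emph{linear} map $\rho:\ca\to\W_c^0$, extended by $\rho(1)=1$.
\end{enumerate}
Let $\W_\natural=\W_c/[\W,\W_c]$ be the quotient by graded commutators. Multilinear maps from $\ca$ to $\W$ are multiplied by the rule
\[
(fg)(a_1,\dots,a_k)=\sum_{i=0}^kf(a_1,\dots,a_i)\,g(a_{i+1},\dots,a_k).
\]
Let $K$ be the sum of the following three maps, with 0, 1 and 2 arguments:
\begin{equation}\label{letters}
-\te,\qquad \na\rho(a),\qquad \w(a,a')=\rho(a)\rho(a')-\rho(aa').
\end{equation}
We call these expressions \emph{letters}. Thus $K^m(a_1,\dots,a_k)\in\W^{2m-k}$ is the sum of all words of $m$ letters in which $a_1,\dots,a_k$ occur once each, in this order. Put
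\begin{equation}\label{ch}
\ch_m(a_0,\dots,a_k)=\frac1{m!}\,\rho(a_0)K^m(a_1,\dots,a_k)\in\W_\natural^{2m-k},
\end{equation}
and let $\ch$ be the formal sum of the $\ch_m$.

\begin{thm}\label{chain}
For every linear map $\rho$ we have $\ch_m\circ\, b+\ch_{m+1}\circ\, B=\na\circ\ch_m$. Hence $\ch\circ\, D=\na\circ\ch$.
\end{thm}

\begin{proof}
For $f$ with $k-1$ arguments put
\begin{multline*}
(\delta f)(a_1,\dots,a_k)=\rho(a_1)f(a_2,\dots,a_k)+\sum_{i=1}^{k-1}(-1)^if(\dots,a_ia_{i+1},\dots)\\
+(-1)^kf(a_1,\dots,a_{k-1})\rho(a_k).
\end{multline*}
If $f$ has $i$ arguments, then $\delta(fg)=(\delta f)g+(-1)^if\,\delta g$. We claim that $\na K=\delta K$. With 0 and 1 arguments this says that $\na\te=0$ and $\na^2\rho(a)=[\te,\rho(a)]$. With 2 arguments it is the Leibniz rule for $\na\w$. With 3 arguments it is the identity
\[
\rho(a_1)\w(a_2,a_3)-\w(a_1a_2,a_3)+\w(a_1,a_2a_3)-\w(a_1,a_2)\rho(a_3)=0.
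\]
The degree of a letter has the parity of its number of arguments. So the two Leibniz rules have the same signs, and $\na K^m=\delta K^m$ for all $m$.

Now put
\begin{multline*}
Y=\na\rho(a_0)K^m(a_1,\dots,a_k)+\w(a_0,a_1)K^m(a_2,\dots,a_k)\\
+(-1)^k\w(a_k,a_0)K^m(a_1,\dots,a_{k-1}),
\end{multline*}
where the last two terms are absent if $k=0$. In $\W_\natural$ the definition of $b$ gives
\begin{align*}
m!\,\ch_m\bigl(b(a_0,\dots,a_k)\bigr)
&=\bigl(\rho(a_0)\,\delta K^m+\na\rho(a_0)K^m\bigr)(a_1,\dots,a_k)-Y\\
&=m!\,\na\ch_m(a_0,\dots,a_k)-Y.
\end{align*}
On the other hand, $(m+1)!\,\ch_{m+1}(B(a_0,\dots,a_k))$ is the sum of all words of $m+1$ letters containing $a_0,\dots,a_k$ in cyclic order, with the sign $(-1)^{ik}$ if $a_i$ comes first. Rotate each word until the letter containing $a_0$ is in front. Moving a block with $r$ arguments to the end gives the sign $(-1)^{r(k+1-r)}=(-1)^{rk}$, which is exactly the change in $(-1)^{ik}$. Each word of $Y$ is obtained $m+1$ times, so the sum is $(m+1)Y$. This proves the first identity. The second follows because $\ch_0\circ\, B=0$.
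\end{proof}

A \emph{family of degree $n$} over a manifold $S$ consists of the data above and linear maps $\dint:\W_\natural^i\to\W^{i-n}(S)$ such that $\dint\na=d\,\dint$. Then $X=\dint\ch$ is a form on $S$ with values in cochains, which may have infinitely many components. By Theorem \ref{chain},
\begin{equation}\label{flat}
dX=DX,
\end{equation}
where $DX$ means $X\circ D$. The part of $X$ of cochain degree $k$ and form degree $i$ consists of words of $m$ letters, where
\begin{equation}\label{count}
2m=n+k+i.
\end{equation}

Let $S$ be a point or $[0,1]$, and let $t$ be the coordinate on $(0,1]$. We call a form on $S\times(0,1]$ \emph{negligible} if its coefficients not involving $dt$ tend to 0 as $t\to0$, uniformly on $S$, and those involving $dt$ are bounded by an integrable function of $t$. A family over $S\times(0,1]$ has \emph{order $J$}, for an integer $J\ge n/2$, if $\dint\ch_m(z)$ is negligible for every chain $z$ and every $m>J$. Such a family is called an \emph{asymptotic cycle} if $S$ is a point, and a \emph{homotopy} if $S=[0,1]$.

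Let $\cc$ be an asymptotic cycle of degree $n$ and order $J$. Put $N=2J-n$ and write $X=\varphi_t+dt\,T_t$. By \eqref{count}, for $k>N$ the component $\varphi_t^k$ tends to 0 and $T_t^k$ is integrable. All limits and integrals of cochains are taken after evaluation on chains. We define the \emph{character} of $\cc$ by
\begin{equation}\label{char}
\Ch(\cc)=\varphi_1-D\int_0^1T_t^{>N}\,dt.
\end{equation}

\begin{thm}\label{asym}
The character $\Ch(\cc)$ is a cocycle of degree $N$. For $k<N$, $k\equiv n\pmod 2$, its components are
\begin{equation}\label{low}
\Ch^k(a_0,\dots,a_k)=\frac1{(\frac{n+k}2)!}\,\dint\rho(a_0)K^{\frac{n+k}2}(a_1,\dots,a_k)\Big|_{t=1},
\end{equation}
and its top component is
\begin{multline}\label{top}
\Ch^N(a_0,\dots,a_N)=\frac1{J!}\,\dint\rho(a_0)K^{J}(a_1,\dots,a_N)\Big|_{t=1}\\
-\frac1{(J+1)!}\sum_{i=0}^N(-1)^{iN}\int_{(0,1]}\dint K^{J+1}(a_i,\dots,a_N,a_0,\dots,a_{i-1}).
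\end{multline}
The two ends of a homotopy of order $J$ have the same character in $HC^N(\ca)$.
\end{thm}

\begin{proof}
Equation \eqref{flat} says that $D\varphi_t=0$ and $\partial_t\varphi_t=DT_t$. Hence $D\Ch(\cc)=0$. For $k\ge N+2$ we get
\[
\Ch^k=\varphi_1^k-\int_0^1\partial_t\varphi_t^k\,dt=\lim_{t\to0}\varphi_t^k=0.
\]
The other components are read off from \eqref{char}.

For a homotopy write $X=\varphi+ds\,H+dt\,T+ds\,dt\,Z$. Then $\partial_s\varphi=DH$ and $\partial_sT-\partial_tH=DZ$. The difference of the two characters is $D\eta$, where
\[
\eta=\int_0^1H_{s,1}\,ds-\int_0^1(T_{1,t}-T_{0,t})^{>N}dt.
\]
By \eqref{count}, $H^k$ tends to 0 for $k>N$, and $Z^k$ is integrable for $k\ge N$. Put $\zeta=\iint Z^{\ge N}ds\,dt$. Integrating $\partial_sT-\partial_tH=DZ$ over the square gives $\eta^k=-(D\zeta)^k$ for $k>N$. So $\eta+D\zeta$ is a cochain of degree $N-1$, and its coboundary is $D\eta$.
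\end{proof}

\begin{rem}\label{mixed}
Apart from the formulas \eqref{low} and \eqref{top}, this theorem depends only on \eqref{flat} and on the negligibility of the parts of $X$ with $n+k+i>2J$. It therefore holds for any mixed complex in place of $C_*(\ca)$.
\end{rem}

\begin{rem}
If $\rho$ is a homomorphism, then $\w=0$, and Theorem \ref{chain} gives \cite[Theorem 2.1]{go99}. In this case all nonzero letters have positive degree. So a generalized cycle of degree $n$, viewed as a constant family, has order $n$, and \eqref{char} is its character in the sense of \cite{go99}.
\end{rem}

\section{Equivariant characteristic classes}\label{equiv}

Here we attach an asymptotic cycle to a non-smooth equivariant bundle and identify its character.

Let $V$ be an oriented smooth manifold of dimension $n\ge1$, with a complete Riemannian metric. Let a discrete group $\G$ act on $V$ by orientation preserving, locally bi-Lipschitz homeomorphisms. We put $f^g=f\circ g^{-1}$ and $V_\G=\EG\times_\G V$. Forms on $V$ are Whitney forms: the form and its differential have locally bounded measurable coefficients. They make up a $\G$-invariant differential graded algebra, for which the theorems of Stokes and de Rham hold \cite{wh}. Dependence on parameters is always smooth.

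Fix a real number $p>n$, and put
\[
J=\lceil p\rceil-1,\qquad N=2J-n.
\]
We call a function $f$ on $V$ \emph{$p$-summable} if it is continuous and
\begin{equation}\label{sob}
\iint_{V_0\times V_0}\frac{|f(x)-f(x')|^p}{d(x,x')^{2n}}\,dx\,dx'<\infty
\end{equation}
for every compact $V_0\subset V$. This is the class $C^0\cap W^{n/p,p}_{\mathrm{loc}}$. It is a $\G$-invariant algebra, and it contains $C^\alpha$ for $\alpha>n/p$.

Let $E$ be a smooth complex vector bundle with a connection $\na$ of curvature $\te$. We realize $E$ as the range of a smooth idempotent matrix $q$, and write $E^g$ for the range of $q^g$. An action of $\G$ on $E$ is given by isomorphisms $h_g:E^g\to E$ with $h_{gg'}=h_gh_{g'}^g$. We say that the equivariant bundle is \emph{$p$-summable} if all the matrices $h_g$ are. It defines a topological bundle on $V_\G$, whose Chern character is $\Ch_\G(E)\in\prod_jH^{2j}(V_\G;\C)$. As in \cite{go99}, Chern characters are normalized as $\tr e^{-\te}$.

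Let $\ca_E$ be the crossed product of $\G$ with the algebra of compactly supported $p$-summable sections of $\End(E)$. It contains $\ca=\Lip_c(V)\rtimes\G$. We define a family over $(0,1]$ for the algebra $\ca_E$. Put
\[
\W=\bigoplus_{g\in\G}\W^*\bigl((0,1]\times V,\Hom(E^g,E)\bigr)U_g,\qquad
(\beta U_g)(\beta'U_{g'})=\beta\,(\beta')^gU_{gg'}.
\]
The connections on $E$ and $E^g$ give a derivation $\na$ with curvature $\te U_1$. The ideal $\W_c$ consists of forms supported over a compact subset of $V$. We put $\dint\beta U_1=\int_V\tr\beta$, and $\dint\beta U_g=0$ for $g\ne1$. In integrals along the fiber, differentials of parameters are written on the left.

The homomorphism $\rho_0(aU_g)=ah_gU_g$ does not take values in $\W$, so we smooth it. Let $R_tf=\sum_\nu\psi_\nu\cdot(f*\phi_{c_\nu t})$. Here $\psi_\nu$ is a locally finite partition of unity with compact supports in charts, $\phi_t$ is a standard mollifier in the chart, and $c_\nu>0$ is so small that $R_tf(x)$ depends only on $f$ in the ball of radius $t$ about $x$. Put
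\begin{equation}\label{rho}
\rho(aU_g)=q\,R_t(ah_g)\,q^g\,U_g.
\end{equation}

\begin{thm}\label{phi}
Let $E$ be a $p$-summable equivariant bundle.
\begin{enumerate}
\item[(a)] The family above is an asymptotic cycle of degree $n$ and order $J$. Its character $\chi$, given by \eqref{low} and \eqref{top}, is a cocycle of degree $N=2\lceil p\rceil-n-2$. Its class in $HC^N(\ca_E)$ does not depend on $\na$ or $R_t$.
\item[(b)] The class $\Ch_\G(E)$ has no components of degree greater than $2J$, and
\[
[\chi|_\ca]=\Phi(\Ch_\G(E))\quad\text{in }HP^*(\ca).
\]
\item[(c)] If $p\le n+1$, then $[\chi]\in HC^n(\ca_E)$ is also represented by the cocycle whose value on $x_0,\dots,x_k\in\ca_E$ is
\[
\lim_{t\to0}\frac{(-1)^{\frac{n-k}2}}{(\frac{n+k}2)!}\sum_{i_0+\dots+i_k=\frac{n-k}2}
\dint\rho(x_0)\te^{i_0}\na\rho(x_1)\te^{i_1}\cdots\na\rho(x_k)\te^{i_k}.
\]
\end{enumerate}
\end{thm}

If all the data are smooth, then $\rho\to\rho_0$ in $C^1$ on smooth elements, and the cocycle in (c) is that of \cite{go99}. For the proof we need an estimate, a description of $\Phi$, and a deformation of our cycle.

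On a product $S\times(0,1]\times V$, with $S$ a compact manifold with corners, we measure forms in the metric $ds^2+(dt^2+dx^2)/t^2$. ``Bounded'' will mean bounded over each compact subset of $V$. A bounded function $\varepsilon(t,x)\ge0$ is \emph{small} if, for each compact $V_0$, it tends to 0 uniformly on $V_0$ as $t\to0$, and the function $I(t)=t^{-n}\int_{V_0}\varepsilon(t,x)^pdx$ satisfies
\[
\lim_{t\to0}I(t)=0,\qquad\int_0^1I(t)\frac{dt}t<\infty.
\]
A form is small if its norm is at most a small function. We write $\approx$ for equality modulo small forms. Sums, bounded multiples and $\G$-translates of small forms are small. The function $t$ is small, since $p>n$. An $i$-form pulled back from $V$ has norm $O(t^i)$, so it is small if $i>0$.

\begin{lemma}\label{est}
\textup{(i)} If $f$ is $p$-summable, then $R_tf\approx f$ and $d(R_tf)\approx0$, where $d$ is the differential on $(0,1]\times V$.

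\textup{(ii)} Let a form be supported over a compact subset of $V$, and let its norm be at most a product of $m>J$ small functions. Then its integral over $V$ is negligible.
\end{lemma}

\begin{proof}
We have $R_t1=1$. Locally, the kernel of $R_t$ is $O(t^{-n})$, and its derivatives in $t$ and $x$ are $O(t^{-n-1})$. So both forms in (i) are locally bounded by a multiple of
\[
\varepsilon(t,x)=t^{-n}\int_{d(x,x')\le t}|f(x')-f(x)|\,dx'.
\]
This tends to 0 locally uniformly. By H\"older's inequality,
\[
I(t)\le Ct^{-2n}\iint_{x\in V_0,\ d(x,x')\le t}|f(x')-f(x)|^p\,dx\,dx'.
\]
The right side tends to 0 by \eqref{sob}. Its integral against $dt/t$ is finite by \eqref{sob} and Fubini's theorem.

In (ii) we have $m\ge p$, so the norm is at most $C\varepsilon^p$ for one small function $\varepsilon$. The coefficients of the integral are then $O(I(t))$ without $dt$, and $O(I(t)/t)$ with $dt$.
\end{proof}

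Next we describe $\Phi$. The model of $\EG$ that we use has one $l$-simplex $\sigma=(\gamma_0,\dots,\gamma_l)$ for each element of $\G^{l+1}$. We parametrize it by
\[
\Delta^l=\{y\in\R^{l+1}: y_i\ge0,\ \textstyle\sum y_i^2=1\}.
\]
Let $(P,\partial)$ be the simplicial chain complex of $\EG$. A form or a bundle on $V_\G$ is a collection of forms or bundles on $\Delta^l\times V$, one for each $\sigma$, compatible with faces and with $\G$. These forms compute $H^*(V_\G;\C)$, and Chern--Weil theory applies to them, cf.\ \cite{du}.

Let $\G$ act on finite matrices over $\Lip_c(V)$, indexed by $\G$, by the rule $\gamma(ae_{g,g'})=a^\gamma e_{\gamma g,\gamma g'}$. In the mixed complex of this algebra, let $L$ be the direct summand spanned by the chains
\[
(a_0e_{g_0,g_1},a_1e_{g_1,g_2},\dots,a_ke_{g_k,g_0}),\qquad(1,a_1e_{g_1,g_2},\dots,a_ke_{g_k,g_1}).
\]
For such a chain $z$ put $\mu(z)=\frac1{k!}a_0\,da_1\cdots da_k$, with $a_0=1$ in the second case. Then $\mu b=0$ and $\mu B=d\mu$. The substitution $ae_{g,g'}\mapsto U_g^{-1}aU_{g'}$ identifies the coinvariants $L_\G$ with the direct summand of $C_*(\ca)$ on which the product of the group elements is 1. The cocycle $\chi|_\ca$ is supported on this summand.

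Make $P\otimes_\G L$ a mixed complex, with $P_l\otimes L_k$ in degree $l+k$ and
\begin{equation}\label{D}
D(\sigma\otimes z)=\sigma\otimes(b+B)z+(-1)^{k+l+n}\partial\sigma\otimes z.
\end{equation}
Each $L_k$ is a free $\G$-module. So the augmentation $P\otimes_\G L\to L_\G$ is a quasi-isomorphism of mixed complexes, and it induces isomorphisms on $HC^*$ and $HP^*$. A closed form $\xi$ of even degree on $V_\G$ defines a cocycle with finitely many components,
\begin{equation}\label{Phi}
\sigma\otimes z\longmapsto\int_{\Delta^l\times V}\xi\wedge\mu(z),
\end{equation}
and $\Phi([\xi])$ is the corresponding class in $HP^*(\ca)$. For a smooth action, its restriction to $C_c^\infty(V)\rtimes\G$ is Connes' map \cite[III.2.$\delta$]{cn94} in its homological description, see \cite{ni,bn,po}. Formula \eqref{Phi} fixes our sign convention.

We shall deform $\chi$ on $P\otimes_\G L$, using the character formula on each simplex. For smooth data, simplicial formulas of this kind appear in \cite{an}. A \emph{system} assigns to each simplex $\sigma$ the following data on $(0,1]\times\Delta^l\times V$, compatibly with faces and with $\G$:
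\begin{enumerate}
\item Lipschitz bundles with connections $F_g$, $g\in\G$. They are ranges of bounded idempotents in finite sums of the bundles $E^\gamma$, and carry the induced norms.
\item Bounded sections $\rho(ae_{g,g'})$ of $\Hom(F_{g'},F_g)$, linear in $a\in\Lip_c(V)$, each supported over a compact subset of $V$.
\end{enumerate}
We require all the letters \eqref{letters} to be small, with $\te$ standing for the curvatures of the $F_g$. A homotopy of systems is the same thing with an extra parameter $s\in[0,1]$. For example, two systems with the same bundles and connections and with $\rho\approx\rho'$ are joined by the homotopy $(1-s)\rho+s\rho'$.

For a system or a homotopy put
\[
X(\sigma\otimes z)=\int_{\Delta^l\times V}\tr\ch(z).
\]
Theorem \ref{chain}, applied to matrices of forms on each simplex, and Stokes' theorem give $dX=DX$, with $D$ as in \eqref{D}. Relation \eqref{count} holds with $l+k$ in place of $k$. By Lemma \ref{est}(ii) and Remark \ref{mixed}, a system has a character in $HC^N(P\otimes_\G L)$, which is invariant under homotopy.

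The \emph{initial system} has $F_g=E^g$, with the translated connections, and
\[
\rho(ae_{g,g'})=\bigl(q\,R_t(a^{g^{-1}}h_{g^{-1}g'})\,q^{g^{-1}g'}\bigr)^g.
\]
Put $u_{g,g'}=h_g^{-1}h_{g'}=(h_{g^{-1}g'})^g$. By Lemma \ref{est}(i), $\rho(ae_{g,g'})\approx au_{g,g'}$ and $\na\rho\approx0$. Since $u_{g,g'}u_{g',g''}=u_{g,g''}$, all the letters are small. Nothing depends on $y$, so $X$ vanishes for $l>0$. The character of this system is therefore the pullback of $\chi|_\ca$ to $P\otimes_\G L$.

\begin{lemma}\label{deform}
There is a Lipschitz bundle with connection $F$ on $(0,1]\times V_\G$, topologically isomorphic to the bundle defined by $E$, such that $F_g=F$ and $\rho(ae_{g,g'})=a\cdot1_F$ define a system homotopic to the initial one.
\end{lemma}

\begin{proof}
Put $u^t_{g,g}=1$ and $u^0_{g,g'}=u_{g,g'}$. For $g\ne g'$ and $t>0$ put
\[
u^t_{g,g'}=\bigl(q\,R_t(h_{g^{-1}g'})\,q^{g^{-1}g'}\bigr)^g.
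\]
Then $u^t\approx u^0$ and $\na u^t\approx0$. By a linear homotopy we may assume that the initial system has $\rho(ae_{g,g'})=au^t_{g,g'}$.

Over $\sigma=(\gamma_0,\dots,\gamma_l)$ consider the endomorphism
\[
Q^t=\bigl(y_iy_j\,u^t_{\gamma_i,\gamma_j}\bigr)_{i,j}\quad\text{of}\quad E^{\gamma_0}\oplus\dots\oplus E^{\gamma_l}.
\]
On the face $y_i=0$ its $i$-th row and column vanish. The matrix $Q^0$ is idempotent, and the column $(y_ih_{\gamma_i}^{-1})_i$ identifies its range with $E$, compatibly with faces and with $\G$.

We need a positive function $\tau\le1$ on $V_\G$ such that $Q^t$ has no eigenvalue of real part $1/2$ for $0\le t\le\tau$. Let $\sigma_I$ be the face with vertex set $I\ne\emptyset$, and put
\[
1/\tau=\sum_If_{\sigma_I}(x)\prod_{i\in I}y_i^2.
\]
The locally Lipschitz functions $f_\sigma\ge0$ equal 1 for vertices, and are chosen equivariantly by induction on $\dim\sigma$. Locally in $x$, the required property holds near $\partial\Delta^l$ by induction and continuity, whatever $f_\sigma$ is. On the rest of $\Delta^l$ it holds if $f_\sigma$ is large, because $Q^t\to Q^0$ locally uniformly.

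Choose a smooth function $\kappa:(0,\infty)\to(0,1]$ with $\kappa(r)=r$ near 0, and put $t'=\tau\kappa(t/\tau)$. Over a given simplex and a compact subset of $V$ we have $t'=t$ for small $t$. Let $\Pi$ be the spectral projection of $Q^{t'}$ for the half-plane $\operatorname{Re}\lambda>1/2$. Let $F$ be its range, with the connection $\Pi\na\Pi$. Shrinking $t'$ to 0 shows that $F$ is topologically isomorphic to the range of $Q^0$. Over a vertex $g$ we have $F=E^g$.

Now put $v=(\cos\frac{\pi s}2,\ y_0\sin\frac{\pi s}2,\dots,y_l\sin\frac{\pi s}2)\in\Delta^{l+1}$. For $g\in\G$, let $F_g$ and $\Pi_g$ be the pullbacks by $v$ of $F$ and $\Pi$ from the simplex $(g,\gamma_0,\dots,\gamma_l)$. Denote the vertices of that simplex by $k_0(g),\dots,k_{l+1}(g)$, and set
\[
Q^t_{g,g'}=\bigl(v_iv_j\,u^t_{k_i(g),k_j(g')}\bigr)_{i,j},\qquad
\rho(ae_{g,g'})=a\,\Pi_gQ^t_{g,g'}\Pi_{g'}.
\]
We check that the letters are small. Let $d'$ be the differential in $(s,y)$. Then
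\begin{gather*}
Q^t_{g,g'}\approx Q^0_{g,g'},\qquad\na Q^t_{g,g'}\approx d'Q^0_{g,g'},\\
\Pi_g\approx Q^0_{g,g},\qquad\na\Pi_g\approx d'Q^0_{g,g},
\end{gather*}
and the right sides are bounded. The second line follows from the first, since the spectral projection is a smooth function of a matrix, commutes with conjugation and fixes idempotents. The curvature of $F_g$ is $\Pi_g(\na\Pi_g)^2\Pi_g$ plus the compression of the curvature of the ambient bundle. The latter is small, and so is $da$.

Thus, modulo small forms, we may compute all the letters with $Q^0$ and $d'$. Identify each $E^\gamma$ with $E$ by $h_\gamma$, which does not depend on $(s,y)$. Every $Q^0_{g,g'}$ then becomes the scalar matrix $Q=vv^T$. Since $v^Tv=1$, we have
\[
Q^2=Q,\qquad Q\,(d'Q)\,Q=0,\qquad Q\,(d'Q)^2Q=v\Bigl(\sum_id'v_i\wedge d'v_i\Bigr)v^T=0.
\]
These three identities show that $\w$, $\na\rho$ and the curvatures are small.

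So we have a homotopy of systems. At $s=0$ it has $F_g=E^g$ and $\rho(ae_{g,g'})=au^t_{g,g'}$. At $s=1$ it has $F_g=F$ and $\rho(ae_{g,g'})=a\,\Pi Q^t\Pi\approx a\cdot1_F$. One more linear homotopy finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
(a) By Lemma \ref{est}(i), $\rho\approx\rho_0$ and $\na\rho\approx0$. Since $\rho_0$ is a homomorphism, $\w\approx0$. Also $\te\approx0$. So the family has order $J$ by Lemma \ref{est}(ii). Linear interpolation between two connections, or two smoothings, keeps the letters small. Now apply Theorem \ref{asym}.

(b) Let $\Theta$ be the curvature of the bundle $F$ of Lemma \ref{deform}, and put $\xi_j=\tr(-\Theta)^j/j!$. For each $t$ the restriction $\xi_{j,t}$ represents the component of $\Ch_\G(E)$ of degree $2j$. By Poincar\'e duality on $V$, a homology class of $V_\G$ is represented by a finite sum $\sum\sigma\otimes\beta_\sigma$, where the $\beta_\sigma$ are compactly supported forms on $V$. Its pairing with $\xi_{j,t}$ is $\sum\pm\int_{\Delta^l\times V}\xi_{j,t}\wedge\beta_\sigma$. This does not depend on $t$. If $j>J$, it tends to 0 by Lemma \ref{est}(ii), since $\Theta$ is small. This proves the first assertion.

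By Lemma \ref{deform} we may compute $[\chi|_\ca]$ from the system $\rho=a\cdot1_F$. For it $\w=0$, and $\na\rho=da$ commutes with $\Theta$. There are $\binom{j+k}k$ words with $k$ letters $da_i$ and $j$ letters $-\Theta$. Hence $X=\sum_jX_j$, where
\[
X_j(\sigma\otimes z)=\int_{\Delta^l\times V}\xi_j\wedge\mu(z).
\]
Each $X_j=\varphi_{j,t}+dt\,T_{j,t}$ satisfies \eqref{flat}, and its parts with $j+k>J$ are negligible. The cochain $\varphi_{j,t}$ is nonzero on $P_l\otimes L_k$ only if $k\le n$ and $l+k=2j-n+2k$. For $T_{j,t}$ the degree is one less. In particular, $X_j$ has finitely many components.

If $j>J$, then $T_{j,t}=T_{j,t}^{>N}$, and the contribution of $X_j$ to \eqref{char} is $\lim_{t\to0}\varphi_{j,t}=0$. If $j\le J$, the contribution differs from $\varphi_{j,1}$ by the coboundary of a finite cochain. By \eqref{Phi}, $\varphi_{j,1}$ represents $\Phi([\xi_{j,1}])$. Summing over $j$ proves (b).

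(c) Here $J=N=n$. The norm of $\te$ is $O(t^2)$, so a word of form degree $i$ is bounded by a product of $i$ small functions, and of $i+1$ if it contains $\w$. By Lemma \ref{est}(ii), all components of $T_t$ are integrable, and the terms of $\varphi_t$ which contain $\w$ tend to 0. Hence $\varphi_t$ converges to the cocycle $\varphi_0=\varphi_1-D\int_0^1T_t\,dt$, and $\varphi_0$ is given by the stated formula. Finally, $\chi-\varphi_0=D\int_0^1T_t^{<n}dt$.
\end{proof}

\begin{rem}
For fixed group elements and supports, our estimates are multilinear in the Lipschitz norms of the $a_i$. The contraction of $P\otimes_\G L_k$ onto $(L_k)_\G$ only inserts a matrix index as a new vertex. So (b) also holds in continuous cyclic cohomology.
\end{rem}

\section{Optimality of the degree}\label{optimal}

It remains to show that the degree in Theorem \ref{phi} cannot be lowered by any other construction.

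\begin{thm}\label{sharp}
Let $n\ge1$ and $p>n$. There are a finitely generated group $\G$, acting on the torus $V=\R^n/\Z^n$ by orientation preserving bi-Lipschitz homeomorphisms, and a $p$-summable equivariant line bundle $E$, such that $\Phi(\Ch_\G(E))$ is not represented by any cocycle of degree less than $2\lceil p\rceil-n-2$.
\end{thm}

Since $n\le J<p$, we can fix $\alpha$ with $n/p<\alpha<n/J$. In the next three statements, homology, cohomology and tensor products are taken over $\Q$, and all groups are discrete. For an open set $O$ put $\cf_O=C_c^\alpha(O,\R)$, and let $G_O$ be the group of compactly supported bi-Lipschitz homeomorphisms of $O$.

\begin{lemma}\label{ball}
Let $O\subset\R^n$ be an open ball, and $0\le i\le J$. Then $H_k(G_O;\cf_O^{\otimes i})=0$ unless $k=i=0$.
\end{lemma}

\begin{proof}
We use induction on $k+i>0$, and denote the group in question by $H$. An endomorphism of the pair $(G_O,\cf_O)$ is a group endomorphism together with a compatible linear map. It acts on $H$.

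Suppose that endomorphisms $\psi_0,\dots,\psi_m$ have images supported in disjoint open sets. Then $g\mapsto\prod\psi_j(g)$, $f\mapsto\sum\psi_j(f)$ is an endomorphism, which we denote by $\psi_0\oplus\dots\oplus\psi_m$. We claim that it acts on $H$ as $\sum\psi_{j*}$. Indeed, it factors through the diagonal map into the pair $(G_O^{m+1},\cf_O^{\oplus(m+1)})$. By the K\"unneth formula, the corresponding homology of this pair is a sum of spaces $\bigotimes_jH_{k_j}(G_O;\cf_O^{\otimes i_j})$ with $\sum k_j=k$ and $\sum i_j=i$. By induction, such a space is zero if two of the pairs $(k_j,i_j)$ are nonzero. So the inclusions of the factors identify this homology with $H^{\oplus(m+1)}$. The projections give the inverse, and hence the diagonal map induces the diagonal. The claim follows.

A homothety $s$ of positive ratio with $s\overline O\subset O$ defines an endomorphism by transport. It acts on $H$ as the identity. Indeed, a cycle has compact support, near which $s$ agrees with a diffeomorphism in $G_O$, and a group acts trivially on its own homology.

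Take an integer $\nu\ge2$, and put $r=\nu^{-1/\alpha}$ and $m=\nu^i$. Since $i<n/\alpha$, the number $(m+1)r^n$ tends to 0 as $\nu\to\infty$. For large $\nu$ there are therefore homotheties $s_0,\dots,s_m$ of ratio $r$ such that the sets $s_j\overline O$ are disjoint and lie in $O$. For a word $w$ in the symbols $1,\dots,m$, possibly empty, let $s_w$ be the corresponding composition. The balls $s_ws_0O$ are disjoint, and lie in a compact subset of $O$. Put
\[
\psi(g)=\prod_w(s_ws_0)\,g\,(s_ws_0)^{-1},\qquad
\psi(f)=\sum_w\nu^{-|w|}f\circ(s_ws_0)^{-1}.
\]
All the summands of $\psi(f)$ have the same H\"older constant, because $\nu r^\alpha=1$. At most two of them are nonzero at a given pair of points, so $\psi(f)\in\cf_O$. For the same reason $\psi(g)-\mathrm{id}$ is Lipschitz, and the inverse of $\psi(g)$ is $\psi(g^{-1})$. Thus $\psi$ is an endomorphism of the pair.

Let $\lambda$ be the endomorphism which fixes $G_O$ and divides functions by $\nu$. It acts on $H$ as $\nu^{-i}$. By construction,
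\begin{equation}\label{self}
\psi=s_0\oplus s_1\lambda\psi\oplus\dots\oplus s_m\lambda\psi.
\end{equation}
Hence $\psi_*=1+m\nu^{-i}\psi_*=1+\psi_*$, and $H=0$.
\end{proof}

Let $G$ be the group of bi-Lipschitz homeomorphisms of $\R^n$ which commute with the translations in $\Z^n$. It acts on $V=\R^n/\Z^n$, preserving the orientation. Put $\cf=C^\alpha(V,\R)$.

\begin{lemma}\label{torus}
$H_*(G;\cf^{\otimes i})=0$ for $1\le i\le J$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of the $G$-translates of nonempty finite unions of open balls in $V$, of radius less than $1/4$ and with disjoint closures. For $O\in\mathcal U$ we embed $G_O$ in $G$ by the lift which is the identity outside the preimage of $O$. Lemma \ref{ball} and the K\"unneth formula give $H_*(G_O;\cf_O^{\otimes i})=0$. Consider the complex of $G$-modules
\begin{equation}\label{res}
\cdots\to\bigoplus_{O_0\subseteq O_1}\cf_{O_0}^{\otimes i}\to\bigoplus_{O_0}\cf_{O_0}^{\otimes i}\to\cf^{\otimes i}\to0.
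\end{equation}
The sums are over chains in $\mathcal U$, and the differential is the alternating sum of omissions.

This complex is exact. Let $z$ be a cycle and $x=(x_1,\dots,x_i)\in V^i$. Finitely many sets $O_0$ occur in $z$. Choose $O_x\in\mathcal U$ which contains $x_1,\dots,x_i$ and lies in each of these sets that contains all of $x_1,\dots,x_i$. Let $f=f_1\otimes\dots\otimes f_i$, where each $f_j$ is smooth and supported close enough to $x_j$. Multiplication by $f$ kills the terms of $z$ that belong to the other sets $O_0$, since their coefficients have compact support. It sends the remaining coefficients into $\cf_{O_x}^{\otimes i}$. So $fz$ is the boundary of its cone with vertex $O_x$. By compactness, a fine enough partition of unity on $V$ writes $1\otimes\dots\otimes1$ as a finite sum of such elements $f$. Hence $z$ is a boundary.

The stabilizer in $G$ of a chain $O_0\subseteq\dots\subseteq O_l$ contains $G_{O_0}$ as a normal subgroup. By the Hochschild--Serre spectral sequence and Shapiro's lemma, each direct sum in \eqref{res} has zero $G$-homology. Therefore so does $\cf^{\otimes i}$.
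\end{proof}

Let $M$ be the additive group of functions $f+\sum_jm_jx_j$ on $\R^n$, with $f\in\cf$ and $m_j\in\Z$. It is a $G$-module, and $G$ acts trivially on $M/\cf=\Z^n$. It contains the constants $\Z$. Put
\[
\tG=M\rtimes G,\qquad\G=(M/\Z)\rtimes G.
\]
The group $\G$ acts on $V$ through $G$. It acts on $E=V\times\C$, with $f\in M$ acting as multiplication by $e^{2\pi if}$. This bundle is $p$-summable, since $\alpha>n/p$.

\begin{prop}\label{nonzero}
The integral of $c_1(E)^J$ along the fibers of $V_\G\to\mathrm B\G$ is a nonzero element of $H^N(\G)$.
\end{prop}

\begin{proof}
Let $w_j\in H^1(\G)$ be the class given by the coefficient $m_j$, and $u\in H^2(\G)$ the class of the central extension $\Z\to\tG\to\G$. The action of $\G$ on $\R^n$ commutes with the deck group, so $V_\G\simeq\mathrm B(\G\times\Z^n)$. The class $c_1(E)$ is, up to sign, that of the central extension $M\rtimes(G\times\Z^n)$ of $\G\times\Z^n$. This extension restricts to $\tG$ over $\G$, and it splits over $\Z^n$. The commutator of an element of $M$ with the $j$-th unit translation is $\pm m_j$. Hence $c_1(E)=\pm u\pm\sum_jw_j\,[dx_j]$, and
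\[
\int_Vc_1(E)^J=\pm\frac{J!}{(J-n)!}\,u^{J-n}w_1\cdots w_n.
\]

For any $G$-module $M'$, multiplication by 2 defines an endomorphism of $M'\rtimes G$. It acts as $2^i$ on the term $H_k(G;\Lambda^i(M'\otimes\Q))$ of the Hochschild--Serre spectral sequence. So the sequence degenerates, and these terms are the eigenspaces in homology. We say that a homology or cohomology class has \emph{weight} $i$ if it has eigenvalue $2^i$. Weights add under cup product, and $u,w_1,\dots,w_n$ have weight 1.

The kernel of $\Lambda^i(M\otimes\Q)\to\Lambda^i\Q^n$ has a filtration with quotients $\Lambda^a\cf\otimes\Lambda^{i-a}\Q^n$, $1\le a\le i$. For $i\le J$ these have zero $G$-homology, by Lemma \ref{torus}, since $\Lambda^a\cf$ is a direct summand of $\cf^{\otimes a}$. Hence the map $\tG\to\Z^n\times G$ induces an isomorphism in cohomology in weights at most $J$.

This map factors through $\G$, which has two consequences. First, $w_1\cdots w_n\ne0$, as $n\le J$. Second, $H^*(\G)\to H^*(\tG)$ is onto in weights at most $J$. In the Gysin sequence
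\[
H^{k+1}(\G)\to H^{k+1}(\tG)\to H^k(\G)\xrightarrow{\ u\ }H^{k+2}(\G)
\]
the middle arrow lowers the weight by 1, because our endomorphism has degree 2 on the fiber $\mathrm B\Z$. So multiplication by $u$ is injective in weights at most $J-1$. Applying it $J-n$ times to $w_1\cdots w_n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The class in Proposition \ref{nonzero} pairs nontrivially with a group cycle. We replace $\G$ by the subgroup generated by the finitely many entries of this cycle.

Since $V$ is compact, $\ca$ contains $\C\G$. Let $L'\subset L$ be the complex built from constant functions. It is a direct summand of the mixed complex of finite scalar matrices, and by Morita invariance the trace $L'\to\C$ is a quasi-isomorphism. So $P\otimes_\G L'$ is quasi-isomorphic to $P_\G$ with $B=0$. The corresponding summand of $HC^k(\C\G)$ is therefore
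\[
H^k(\G;\C)\oplus H^{k-2}(\G;\C)\oplus\cdots,
\]
and the periodicity maps are the inclusions, as in \cite{bu}. By \eqref{Phi}, the restriction of $\Phi(\Ch_\G(E))$ to $\C\G$ corresponds to $\int_V\Ch_\G(E)$. By Proposition \ref{nonzero}, its component in $H^N(\G;\C)$ is not zero. Hence it does not come from $HC^k$ for any $k<N$.
\end{proof}

\begin{rem}[Smooth actions]
If $J=n$, or if $J-n$ divides $n$, the group can be made to act on $V$ by diffeomorphisms. The conclusion then holds on $C^\infty(V)\rtimes\G$. To see this, replace $G$ and $G_O$ by their subgroups of diffeomorphisms. Restriction to linear functions shows that $w_1\cdots w_n\ne0$, which settles the case $J=n$.

For $J=n+1$ the Gysin argument needs only $H_0(G;\Lambda^{n+1}(M\otimes\Q))=0$. By the filtration above and a partition of unity, this follows from Lemma \ref{ball} for $k=0$. That case does not need $\psi$ on the group. Expand $\psi(f_1)\otimes\dots\otimes\psi(f_i)$ by \eqref{self}. The terms which involve two different balls $s_jO$ vanish in the coinvariants, by induction on $i$, and the other terms give $[f_1\otimes\dots\otimes f_i]=0$ as before.

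Finally, let $n=rk$ and $J=n+r$. Take the product of $r$ copies of the $k$-dimensional example with $\int c_1^{k+1}\ne0$, and the exterior tensor product of the line bundles. The condition on $\alpha$ is the same, since $k/(k+1)=n/J$. By the K\"unneth formula, $\int_V\Ch_\G(E)$ has a nonzero component in degree $r(k+2)=N$.
\end{rem}

\begin{rem}[Continuous bundles]
Some condition beyond continuity is needed in Theorem \ref{phi}. The group $(M/\Z)\rtimes G$ built from all continuous functions contains the groups above for every $\alpha$. So its line bundle has $\int_Vc_1^j\ne0$ for all $j\ge n$, and no cocycle of finite degree represents the whole Chern character.
\end{rem}

\end{document}
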